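# Lie's third theorem for LA-Courant algebroids and Poisson Lie n-algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li-Bland proved that integrable LA-Courant algebroids, that is, integrable Poisson Lie 2-algebroids, correspond to source-simply-connected multiplicative Courant algebroids. We determine, in every degree $n$, which Poisson Lie $n$-algebroids are integrable, and we classify their source-connected integrations. A single sheaf of $Q$-closed Casimir functions governs both problems. The main tool is a necessary and sufficient integrability criterion for N-graded Lie algebroids. We also construct an exact LA-Courant algebroid that is not integrable although its base Lie algebroid is.

## 1. Introduction

### 1.1 Setting

Let $n\ge1$. A *Poisson Lie $n$-algebroid* is an N-manifold $X$ with coordinates in degrees $0,\dots,n$, a Poisson bracket of degree $-n$, and a homological vector field $Q$ that is a derivation of the bracket. We write $M$ for the body (the degree-zero part) and $C(X)=\bigoplus_k C^k(X)$ for the functions.

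A *symplectic NQ-groupoid of degree $n$* is a Lie groupoid $\mathcal G\rightrightarrows X$ in N-manifolds, with a multiplicative symplectic form $\omega$ of degree $n$ and a multiplicative homological vector field $Q_{\mathcal G}$ preserving $\omega$. It *integrates* $X$ if the target map $\mathsf t$ is Poisson and relates $Q_{\mathcal G}$ to $Q$. Isomorphisms of integrations are required to be the identity on $X$. We abbreviate source-simply-connected to *ssc*.

For $n=1$ these objects are Lie bialgebroids and Poisson groupoids. For $n=2$ they are LA-Courant algebroids and multiplicative Courant algebroids [LB, §5.2; J; LS].

Call a function *decomposable* if it is a sum of products of two functions of positive degree. The quotient of $C^n(X)$ by the decomposable functions is the space of sections of an ordinary Lie algebroid $A\to M$. For $n=2$, $A$ is the base of the Courant algebroid.

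### 1.2 Previous results

* For $n=1$, $X$ is integrable if and only if $A$ is (Mackenzie–Xu [MX]).
* For $n=2$, Li-Bland [LB, Corollary 5.2.1] proved that *integrable* LA-Courant algebroids correspond to *ssc* multiplicative Courant algebroids, and LA-Dirac structures to multiplicative Dirac structures. Integrability of the graded Poisson manifold is a hypothesis there. This is the theorem we improve.
* A compatible vector bundle structure [BCH] or graded bundle structure [BGG] on a Lie algebroid integrates, provided the total Lie algebroid is integrable.
* Brahic, Cabrera and Ortiz [BCO] proved that a VB-algebroid is integrable if and only if its base is integrable and certain spherical periods vanish; see also [BO]. This applies to the VB-algebroid underlying an LA-Courant algebroid. It does not involve the Courant bracket, and it covers only linear structures.
* Li-Bland and Meinrenken [LM] treat groupoids that are not ssc, for the canonical morphism from a standard to a pair Courant groupoid defined by a Manin pair.

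### 1.3 Results

Let $\mathcal Z$ be the sheaf on $M$ defined by
$$\mathcal Z(U)=\{f\in C^n(X|_U):\ f\text{ is decomposable},\ \{f,\cdot\}=0,\ Qf=0\}.$$
If $A$ is integrable, let $G$ be its ssc groupoid and $S_x=\mathsf s^{-1}(x)$. In §5 we define *symplectic area* homomorphisms
$$\operatorname{Area}_x:\pi_2(S_x)\to C^n_x(X).$$
Here $C^n_x(X)$ is the fibre at $x$ of the finite-rank vector bundle whose sections are $C^n(X)$.

**Theorem A.** *Let $X$ be a Poisson Lie $n$-algebroid.*

*(a) $X$ is integrable if and only if $A$ is integrable and $\operatorname{Area}_x=0$ for all $x\in M$. It suffices to check a dense set of points.*

*(b) Let $A$ be integrable. The areas of any smooth family of spheres in the $S_x$ form a section of $\mathcal Z$. Conversely, every $f\in\mathcal Z(M)$ occurs as such an area for a Poisson Lie $n$-algebroid structure on $X\times T^*[n]S^2$.*

*(c) An integrable $X$ has a unique ssc integration $\mathcal G$. Closed coisotropic NQ-submanifolds of $X$ correspond bijectively to ssc Lagrangian NQ-subgroupoids of $\mathcal G$ over closed submanifolds. Subgroupoids here are immersed, not necessarily injectively.*

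*(d) Let $G'$ be any source-connected Lie groupoid integrating $A$. View $\Lambda=\ker(G\to G')$ as a sheaf of groups on $M$. The set of isomorphism classes of integrations of $X$ with body $G'$ is empty or a torsor under $\operatorname{Hom}(\Lambda,\mathcal Z)$. Proposition 6.2 says when it is nonempty.*

In particular, if $\mathcal Z=0$, then $X$ is integrable whenever $A$ is, and it has at most one integration over each $G'$. For $n=1$ we always have $\mathcal Z=0$.

Part (a) rests on the following theorem. In it, $\Gamma^0_x(\mathcal A)$ denotes the fibre at $x$ of the finite-rank bundle of degree-zero sections.

**Theorem B.** *Let $\mathcal A$ be a Lie algebroid in N-manifolds, with body $A\to M$. If $A$ is integrable, there are canonical homomorphisms $\theta_x:\pi_2(S_x)\to\Gamma_x^0(\mathcal A)$. The algebroid $\mathcal A$ integrates to a Lie groupoid in N-manifolds if and only if $A$ is integrable and all $\theta_x$ vanish.*

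Now let $n=2$, and let $\mathbb A$ be the LA-Courant algebroid of $X$, with side bundles $A$ and $V$. Then $C^1(X)=\Gamma(V^*)$. The Poisson bracket gives a symmetric form $\beta$ on $V^*$. The vector field $Q$ induces a map $\kappa:V^*\to A$, which is the core component of the Courant anchor. Put $R_x=\ker\beta_x\cap\ker\kappa_x$.

**Corollary C.**

*(i) $\mathbb A$ integrates to a multiplicative Courant algebroid if and only if the ordinary Lie algebroid $\mathbb A\to V$ is integrable.*

*(ii) Sections of $\mathcal Z$ take values in $\wedge^2R_x$. Suppose $\dim R_x\le1$ on a dense set. Then $\mathbb A$ is integrable if and only if $A$ is, and it has at most one integration over each source-connected $G'$.*

*(iii) If $\mathbb A$ is exact, then $R_x$ is the conormal space at $x$ to the orbit of $A$. So (ii) applies when the orbits of codimension at most one have dense union. This bound is sharp: there is a non-integrable exact LA-Courant algebroid over the integrable Lie algebroid $\mathbb R^2\times TS^2\to\mathbb R^2\times S^2$.*

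**What is new.** Theorem B in degree one is the result of [BCO]. For $n=2$, part (c) is Li-Bland's correspondence, and Corollary C(i) shows that the condition in (a) is equivalent to that of [BCO]. To my knowledge the following are new:

* Theorem B in degrees above one, and (a) for all $n\ge3$. The obstruction there is nonlinear, and no VB-algebroid obtained by truncation or linearisation need detect it (Example 7.2).
* Parts (b) and (d) and Corollary C(ii)–(iii), already for LA-Courant algebroids.

I do not revisit the parts of [LB] on pseudo-Dirac structures, reduction, or morphisms of Manin pairs.

**Sources of the methods.** Lifting along algebroid fibrations follows [BZ], and Step 1 in §3.3 adapts the argument of [BCO]. That monodromy is a variation of symplectic area is due to [AH, CF2] for ordinary Poisson manifolds. Our computation of it is the variation of the Poisson sigma model action [CaF]. The use of Frobenius algebras is a finite-dimensional form of AKSZ transgression [AKSZ].

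## 2. Preliminaries

### 2.1 Ordinary Lie algebroids

As in [CF1], bases and source fibres are Hausdorff, but arrow manifolds need not be. We write $\rho$ for anchors and $\overrightarrow\alpha$ for right-invariant vector fields.

Let $I=[0,1]$. A *path* in a Lie algebroid $B\to P$ is a morphism $TI\to B$. A *homotopy* from $a|_{\epsilon=0}$ to $a|_{\epsilon=1}$ is a morphism $a\,dt+b\,d\epsilon:TI^2\to B$ with $b=0$ at $t=0,1$. Elements of isotropy algebras are regarded as constant paths.

We use Lie's first and second theorems and the following facts. The first four are from [CF1].

**(F1)** In any integration, paths and homotopies in $B$ correspond to paths in source fibres starting at units, and to their homotopies with fixed endpoints.

**(F2)** A smooth one-parameter family of paths with a common initial point extends uniquely to a morphism $TI^2\to B$ whose new component vanishes at the initial time. That component solves a linear ODE.

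**(F3)** For a point $\xi$ of an orbit $O$ there is a monodromy homomorphism $\partial$ from $\pi_2(O,\xi)$ to the centre of the simply connected group of the isotropy algebra. If a homotopy from $0_\xi$ to a constant path $v$ covers the sphere $\gamma$, then $\partial[\gamma]=\exp v$.

**(F4)** $B$ is integrable if and only if no sequence of nonzero null-homotopic isotropy elements converges to a point of the zero section. In particular, subalgebroids of integrable algebroids are integrable.

In [CF1], (F4) is stated with central elements. Necessity holds for all isotropy elements because the exponential map of a Lie groupoid is injective near each point of the zero section.

**(F5)** [BCWZ] A closed multiplicative 2-form $\omega$ determines a bundle map $\mu:B\to T^*P$ by $\iota_{\overrightarrow\alpha}\omega=\mathsf t^*\mu\alpha$. It satisfies
$$\langle\mu\alpha,\rho\alpha'\rangle=-\langle\mu\alpha',\rho\alpha\rangle,\qquad \mu[\alpha,\alpha']=L_{\rho\alpha}\mu\alpha'-\iota_{\rho\alpha'}d\mu\alpha .$$
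On an ssc groupoid every such $\mu$ comes from a unique $\omega$. The form $\omega$ is nondegenerate at an arrow if and only if $\mu$ is invertible at its source and target.

Given the first identity, the defect in the second is tensorial. So both may be checked on generating sections.

### 2.2 Points of N-manifolds

We use the functor of points, in the form of the "even rules" of [DM]. A *test algebra* is a finite-dimensional graded-commutative algebra $W=\bigoplus_{k\ge0}W_k$ with $W_0=\mathbb R$.

Let $Y$ be an N-manifold. A *$W$-point* of $Y$ is a point $x$ of the body together with a graded algebra homomorphism $\xi:\bigoplus_kC_x^k(Y)\to W$. The $W$-points form an ordinary manifold $Y(W)$. Over a chart $U$ with positive-degree coordinates $y^a$, it is $U\times\prod_aW_{|y^a|}$. Each $F\in W\otimes C(Y)$ defines a function $F_W:Y(W)\to W$ by evaluation.

**Lemma 2.1.** *Morphisms $Y\to Y'$ correspond bijectively to families of smooth maps $Y(W)\to Y'(W)$ that are natural in $W$.*

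*Proof.* A natural family covers a smooth map of bodies, so we may work in charts. Let $m$ bound the degrees of the coordinates of $Y$ and $Y'$. Replacing $W$ by $W/W_{>m}$ changes neither manifold of points.

Let $W^u$ be the free algebra on the $y^a$, modulo degrees above $m$. It has a tautological point $\xi_x$ over each $x$, depending smoothly on $x$. The coordinates of the image of $\xi_x$ are polynomials in the $y^a$ with coefficients smooth in $x$, so they define a morphism. Every $W$-point with $W_{>m}=0$ is the image of some $\xi_x$ under a homomorphism $W^u\to W$. By naturality, this morphism is the unique one inducing the family. ∎

The functor $Y\mapsto Y(W)$ preserves tangent bundles and fibre products along submersions. Thus a function or differential form of degree $k$ is the same as a natural family of $W_k$-valued functions or forms. This identification commutes with $d$ and with pullback.

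A *Lie algebroid in N-manifolds* $\mathcal A\to Y$ has local frames $e_i$ of degrees $-d_i\le0$, and a bracket and anchor of degree zero. Its total space has fibre coordinates of degrees $d_i$. Each $\alpha\in(W\otimes\Gamma(\mathcal A))^0$ gives a section $\alpha_W$ of $\mathcal A(W)\to Y(W)$. The sections $(we_i)_W$, with $w$ in a basis of $W_{d_i}$, form a frame. The formulas
$$[\alpha_W,\alpha'_W]=[\alpha,\alpha']_W,\qquad \rho(\alpha_W)F_W=(\rho(\alpha)F)_W$$
make $\mathcal A(W)$ an ordinary Lie algebroid. Identities between structure functions are detected by truncated free test algebras. Hence natural families of algebroid morphisms are graded algebroid morphisms.

If $\mathcal G\rightrightarrows Y$ is a Lie groupoid in N-manifolds, then $\mathcal G(W)$ is a Lie groupoid with algebroid $\operatorname{Lie}(\mathcal G)(W)$. Coordinates adapted to the submersion $\mathsf s$ show that its source fibres are bundles with Euclidean fibres over the source fibres of the body. So $\mathcal G(W)$ is ssc exactly when the body is, and we then call $\mathcal G$ ssc. By Lemma 2.1, Lie's second theorem holds for N-graded groupoids.

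## 3. Proof of Theorem B

Fix $W$, and put $P=Y(W)$ and $B=\mathcal A(W)$. The homomorphism $W\to\mathbb R$ induces a fibrewise surjective morphism $\operatorname{pr}:B\to A$ covering $P\to M$. Let $K=\ker\operatorname{pr}$, and let $\mathfrak k_\xi$ be the isotropy algebra of $K$ at $\xi$. Given a frame $e_i$ over $U\subset M$, put
$$\mathfrak v=\bigoplus_{d_i>0}W_{d_i}e_i,$$
so that $K$ is trivial over $P|_U$ with fibre $\mathfrak v$.

### 3.1 The kernel

**Lemma 3.1.** *$K$ has an ssc integration $\mathcal K$. For $v\in\mathfrak v$, let $\exp_\xi v$ be the time-one flow of $\overrightarrow{v_W}$ from $1_\xi$. Then:*

1. *The map $(v,\xi)\mapsto\exp_\xi v$ is a diffeomorphism $\mathfrak v\times P|_U\to\mathcal K|_U$, natural in $W$.*
2. *It identifies $\mathfrak k_\xi$ with the isotropy group of $\mathcal K$ at $\xi$, which is nilpotent.*
3. *The orbits of $K$ are contractible.*

*Proof.* Vector fields of negative degree annihilate $C^\infty(M)$. Hence $\bigoplus_{k>0}W_k\otimes\Gamma(\mathcal A)^{-k}$ is the space of sections of a smooth family of finite-dimensional Lie algebras $\mathfrak n_x$. These are graded by $k>0$, so they are nilpotent. Let $N_x$ be the corresponding simply connected groups.

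The algebra $\mathfrak n_x$ acts on the fibre $P_x$ through the anchor. For each of these vector fields, the component along a coordinate of degree $l$ is a polynomial in coordinates of degree less than $l$. The flows are therefore complete and polynomial in time. We obtain an action groupoid $N\ltimes P$.

Evaluation $\mathfrak n\ltimes P\to K$ is a surjective algebroid morphism over $P$. Its kernel $\mathfrak j$ is a subbundle and an ideal with zero anchor. Thus $J=\exp\mathfrak j$ is a closed normal bundle of subgroups, and $\mathcal K=(N\ltimes P)/J$ integrates $K$.

We have $\mathfrak n_x=\mathfrak v\oplus\mathfrak j_\xi$. Both projections preserve the filtration $\mathfrak n_x^{\ge k}$, because a section of degree at most $-k$ involves only those $e_i$ with $d_i\ge k$. Consider the map
$$z=v+j\longmapsto\log(\exp v\,\exp j).$$
By the Baker–Campbell–Hausdorff formula, its $k$-th component is $z_k$ plus a polynomial in $z_1,\dots,z_{k-1}$. So it is a diffeomorphism, depending smoothly on $\xi$. This proves (1) and shows that $\mathcal K$ is ssc. Naturality follows from the definition by flows.

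If $\exp_\xi v$ has target $\xi$, then the flow line of $\rho(v_W)$ through $\xi$ is polynomial and periodic, hence constant. This proves (2), since the isotropy group is a subquotient of $N_x$. Finally, each orbit is the base of a principal bundle whose total space and structure group are contractible. This proves (3). ∎

Choose a $C^\infty(M)$-linear right inverse $\Gamma(A)\to\Gamma(\mathcal A)^0$ of restriction to the body. It splits $\operatorname{pr}$, naturally in $W$. Every $A$-path then has a *horizontal lift* to a $B$-path from any initial point above its own. Indeed, once the coordinates of lower degree are known, the coordinates of degree $l>0$ satisfy an inhomogeneous linear ODE.

### 3.2 Periods

Assume that $A$ is integrable, and let $\xi\in P_x$. The Maurer–Cartan form is a morphism $TS_x\to A$. Form the Lie algebroid
$$E=TS_x\times_AB\longrightarrow S_x\times_MP,$$
and let $O_\xi$ be its orbit through $(1_x,\xi)$. The isotropy algebra of $E$ at this point is $\mathfrak k_\xi$.

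Horizontal lifting gives a complete Ehresmann connection on $O_\xi\to S_x$, so this map is a fibre bundle. Its fibre is connected because $S_x$ is simply connected. The tangent spaces of the fibre are given by $\rho(K)$, so the fibre is an orbit of $K$. By Lemma 3.1(3),
$$\pi_2(O_\xi)\cong\pi_2(S_x).\tag{3.1}$$
Using (F3) and Lemma 3.1(2), define the homomorphism
$$\theta_\xi=\log\circ\,\partial:\pi_2(S_x)\to\mathfrak k_\xi .$$

Let $H$ be a $B$-homotopy from $0_\xi$ to some $v\in\mathfrak k_\xi$. Then $\operatorname{pr}H$ corresponds to a based sphere $g$ in $S_x$, and $(dg,H)$ is an $E$-homotopy. Therefore
$$v=\theta_\xi[g].\tag{3.2}$$

**Lemma 3.2.** *Every class in $\pi_2(S_{x_0})$ extends to a smooth family $g_x:(I^2,\partial I^2)\to(S_x,1_x)$, for $x$ in a neighbourhood $U$ of $x_0$.*

*For any such family, after shrinking $U$, there are $B$-homotopies $H_\xi$ from $0_\xi$ to $\theta_\xi[g_x]$ that lie over spheres in the classes $[g_x]$. They are smooth in $\xi\in P|_U$ and natural in $W$.*

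*Proof.* All concatenations below are smoothed by a fixed reparametrisation.

Represent the class by $g$. Choose compactly supported sections $\alpha_{t,\epsilon}$ of $A$, smooth in $(t,\epsilon)$ and zero for $\epsilon=0,1$, with $\partial_tg=\overrightarrow{\alpha_{t,\epsilon}}(g)$. Solve the same equation starting from $1_x$. The solution equals $1_x$ on three sides of the square. For $x$ near $x_0$, the fourth side lies in a chart $U\times(\text{ball})$ in which $\mathsf s$ is the projection and the units are $U\times\{0\}$. Appending the linear contraction of that side gives $g_x$.

Now let $a\,dt+b\,d\epsilon$ be the $A$-homotopy of $g_x$. For each $t$, lift the path $\epsilon\mapsto b(t,\epsilon)$ horizontally from $\xi$. The lift $\tilde b$ vanishes for $t=0,1$. By (F2) it extends to a morphism $\tilde a\,dt+\tilde b\,d\epsilon$ with $\tilde a|_{\epsilon=0}=0$. By uniqueness in (F2), $\operatorname{pr}\tilde a=a$. We thus have a homotopy from $0_\xi$ to a $K$-path from $\xi$ to $\xi$.

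In $\mathcal K$ this path has the form $\exp_\xi v(t)$ with $v(0)=0$. By Lemma 3.1(2), $v(1)\in\mathfrak k_\xi$. The homotopy
$$\exp_\xi\big((1-\epsilon)v(t)+\epsilon\,t\,v(1)\big)$$
deforms it to the constant path $v(1)$. Let $H_\xi$ be the concatenation of the two homotopies. By (3.2), $v(1)=\theta_\xi[g_x]$. Every step is smooth in $\xi$ and natural in $W$. ∎

By Lemma 2.1, the maps $\xi\mapsto\theta_\xi[g_x]$ define a degree-zero section $\theta_g$ of $\mathcal A|_U$. Its value in $\Gamma^0_x(\mathcal A)$ depends only on $[g_x]$. This defines $\theta_x$. It vanishes exactly when $\theta_\xi=0$ for all $W$ and all $\xi$ over $x$.

### 3.3 The criterion

*Necessity.* Let $\mathcal G$ integrate $\mathcal A$. Its body integrates $A$. The kernel of $\mathcal G(W)\to\mathcal G(\mathbb R)$ integrates $K$ and has Euclidean source fibres, so it is $\mathcal K$. By Lemma 3.2, each $v=\theta_\xi[g]$ is null-homotopic in $B$. Hence $\exp v=1_\xi$ in $\mathcal G(W)$, and so in $\mathcal K$. Lemma 3.1 gives $v=0$.

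*Sufficiency.* Suppose that $A$ is integrable and all $\theta_x$ vanish. By (3.2),
$$\text{no nonzero element of any }\mathfrak k_\xi\text{ is null-homotopic in }B.\tag{3.3}$$

**Step 1: $B$ is integrable.** Let $v_i$ be null-homotopic isotropy elements converging to a point of the zero section. The elements $\operatorname{pr}v_i$ have the same properties in $A$. By (F4) they vanish for large $i$, and then $v_i=0$ by (3.3). So $B$ is integrable by (F4).

Let $\mathcal G_W$ be its ssc groupoid. By Lie's second theorem it is functorial in $W$. In particular we have a submersion $\operatorname{pr}:\mathcal G_W\to G$.

**Step 2: the kernel of $\mathcal G_W\to G$ is $\mathcal K$.** By horizontal lifting, each source fibre of $\mathcal G_W$ is a fibre bundle over some $S_x$. Its fibres are connected because $S_x$ is simply connected. So the kernel is a source-connected integration of $K$, and $\mathcal K$ maps onto it by a local diffeomorphism.

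An element of $\mathcal K$ that maps to a unit lies in an isotropy group. It is therefore $\exp v$ for some $v\in\mathfrak k_\xi$, and $v$ is null-homotopic in $B$. By (3.3), $v=0$. So the map is an isomorphism.

**Step 3: the $\mathcal G_W$ are the points of an N-manifold.** Each $g_0\in G$ has a neighbourhood $D$ with a smooth family of $A$-paths $a_g$ representing the arrows $g\in D$. To construct it, take a flow $\phi_t$ of right-invariant vector fields with $\phi_1(1_{\mathsf s(g_0)})=g_0$. Then use the paths $t\mapsto\phi_t(t\cdot\phi_1^{-1}g)$, where the scaling takes place in a chart as in Lemma 3.2.

Shrink $D$ so that $\mathsf s(D)$ lies in a chart of $Y$ and $\mathsf t(D)$ lies in the domain of a frame. For $\xi\in P_{\mathsf s(g)}$, let $h(g,\xi)\in\mathcal G_W$ be the class of the horizontal lift of $a_g$ from $\xi$. By Step 2 and Lemma 3.1,
$$(D\times_MP)\times\mathfrak v\longrightarrow\operatorname{pr}^{-1}(D),\qquad (g,\xi,v)\longmapsto\exp_{\mathsf t(h(g,\xi))}(v)\cdot h(g,\xi)$$
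is a diffeomorphism. It is natural in $W$.

Its domain is the manifold of $W$-points of an N-manifold with body $D$. The positive-degree coordinates are those of $Y$, together with one coordinate of degree $d_i$ for each $d_i>0$. The transition maps between these charts are smooth and natural, so by Lemma 2.1 they are isomorphisms of N-manifolds. Gluing gives an N-manifold $\mathcal G$ with $\mathcal G(W)=\mathcal G_W$.

By the same lemma, the groupoid structure maps are morphisms of N-manifolds. In the charts above $\mathsf s$ is a submersion. Finally, $\operatorname{Lie}(\mathcal G)(W)=\mathcal A(W)$ naturally in $W$, so $\operatorname{Lie}(\mathcal G)\cong\mathcal A$. The groupoid $\mathcal G$ is ssc. ∎

## 4. Symplectic structures and Theorem A(c)

Let $X$ be a Poisson Lie $n$-algebroid and let $\mathcal A=T^*[n]X$ be its cotangent algebroid. Coordinates $z^a$ on $X$ give a frame $dz^a$ with $d_a=n-|z^a|$. The body of $\mathcal A$ is $A$, and its degree-zero sections are the 1-forms of degree $n$.

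Extend all operations $W$-linearly, with Koszul signs. Then $(W\otimes C(X))^n$ is an ordinary Lie algebra. Its elements $F$ give sections $\sigma_F=(dF)_W$ that generate $B$, and
$$[\sigma_F,\sigma_{F'}]=\sigma_{\{F,F'\}},\qquad\rho(\sigma_F)\varphi_W=\{F,\varphi\}_W\quad(\varphi\in W\otimes C(X)).\tag{4.1}$$
The pairing with $TX$ and contraction with $Q$ give bundle maps
$$\mu:B\to T^*P\otimes W_n,\quad\mu(\sigma_F)=d(F_W),\qquad\qquad q:B\to W_{n+1},\quad q(\sigma_F)=(QF)_W .$$
By (4.1), $\mu$ satisfies the identities in (F5). The identity $Q\{F,F'\}=\{F,QF'\}-\{F',QF\}$ says that $q$ is a Lie algebroid cocycle.

Call $W$ *Frobenius* if $W_{>n}=0$, $W_n=\mathbb R$, and all the products $W_k\times W_{n-k}\to W_n$ are perfect pairings. In that case the functions $(wz^a)_W$, with $w$ in a basis of $W_{n-|z^a|}$, are coordinates on $P$. So $\mu$ identifies $B$ with the cotangent algebroid of an ordinary Poisson structure on $P$.

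Frobenius algebras detect nondegeneracy. At a point of the body, a degree-$n$ pairing induces on $W$-points its tensor product with the multiplication of $W$. For each $0\le k\le n$ some Frobenius algebra has $W_k\ne0$, namely $H^*(S^n)$ or $H^*(S^k\times S^{n-k})$. So the graded pairing is nondegenerate at that point exactly when the induced pairings are nondegenerate for all Frobenius $W$.

We normalise the bracket of a symplectic form by $\iota_{\{F,\cdot\}}\omega=dF$ for $F$ of degree $n$.

**Proposition 4.1.** *Every symplectic NQ-groupoid $\mathcal G\rightrightarrows X$ integrates a unique Poisson Lie $n$-algebroid structure on $X$, and $\operatorname{Lie}(\mathcal G)\cong T^*[n]X$. Conversely, if $T^*[n]X$ is integrable, then its ssc groupoid is the unique ssc integration of $X$.*

*Proof.* Given $\mathcal G$, apply (F5) to each $\omega_W$. We obtain a bundle map $\operatorname{Lie}(\mathcal G)\to T^*[n]X$. Testing on Frobenius algebras shows that it is invertible. Under this identification,
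$$\{\mathsf t^*F,\cdot\}=\overrightarrow{dF}.\tag{4.2}$$
Hence $\mathsf t^*C(X)$ is a Poisson subalgebra, and the identification preserves anchors and brackets. Being multiplicative, $Q_{\mathcal G}$ is $\mathsf t$-related to a vector field $Q$ on $X$, which inherits the required identities.

Let $m_k$ be the number of degree-$k$ coordinates of $X$. Then $\mathcal G$ has $m_k+m_{n-k}$ such coordinates. It follows that the graph of multiplication, which is isotropic, is Lagrangian.

A symplectic vector field of positive degree has a unique homogeneous Hamiltonian [R]. Since the graph is Lagrangian, the field is multiplicative exactly when its Hamiltonian is. Thus $Q_{\mathcal G}=\{\Theta,\cdot\}$ for a multiplicative function $\Theta$ of degree $n+1$. By (4.2),
$$\overrightarrow{dF}\,\Theta=-\mathsf t^*QF,\tag{4.3}$$
so $\Theta$ differentiates to the cocycle $-q$.

Conversely, suppose $T^*[n]X$ is integrable, and let $\mathcal G$ be its ssc groupoid, which exists by §3.3. By (F5), $\mu$ integrates to a closed multiplicative $W_n$-valued 2-form on each $\mathcal G(W)$. By uniqueness these forms are natural, so they define a closed multiplicative form $\omega$ of degree $n$. Testing on Frobenius algebras shows that $\omega$ is symplectic.

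Integrate $-q$ to a multiplicative function $\Theta$ and put $Q_{\mathcal G}=\{\Theta,\cdot\}$. This field is multiplicative, and it covers $Q$ by (4.2) and (4.3). The function $\{\Theta,\Theta\}$ is multiplicative because its Hamiltonian field $2Q_{\mathcal G}^2$ is. Moreover,
$$\overrightarrow{dF}\{\Theta,\Theta\}=-2\,\mathsf t^*Q^2F=0 .$$
Since the source fibres are connected, $\{\Theta,\Theta\}=0$. Uniqueness follows from Lie's second theorem, (F5) and (4.3). ∎

*Proof of Theorem A(c).* Only the statement on subgroupoids remains. Let $Y\subset X$ be a closed submanifold with $c_k$ coordinates of degree $k$. Its conormal bundle $\operatorname{ann}(TY)\subset T^*[n]X$ is a subalgebroid exactly when $Y$ is coisotropic. The cocycle $q$ vanishes on it exactly when $Q$ is tangent to $Y$.

Suppose both conditions hold. The body of $\operatorname{ann}(TY)$ is integrable by (F4). Its periods are elements of $\mathfrak k_\xi$ that are null-homotopic in $B$, so they vanish by (3.3). Theorem B and Lie's second theorem give an ssc groupoid $\mathcal L\rightrightarrows Y$ and an immersion $\mathcal L\to\mathcal G$.

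The pullbacks of $\omega$ and $\Theta$ to $\mathcal L$ are multiplicative with zero infinitesimal data, so they vanish. The groupoid $\mathcal L$ has $l_k=c_k+m_{n-k}-c_{n-k}$ coordinates of degree $k$. Thus $l_k+l_{n-k}=m_k+m_{n-k}$, so $\mathcal L$ is Lagrangian. Since $\Theta$ vanishes on $\mathcal L$, the field $Q_{\mathcal G}$ is tangent to it.

Conversely, the algebroid of a Lagrangian subgroupoid over $Y$ lies in $\operatorname{ann}(TY)$ by isotropy. It equals $\operatorname{ann}(TY)$ by the same dimension count, so $Y$ is coisotropic. If $Q_{\mathcal G}$ is tangent to the subgroupoid, then $\Theta$ vanishes on it, and so $q$ vanishes on $\operatorname{ann}(TY)$. The two constructions are inverse by Lie's second theorem. ∎

## 5. Symplectic areas

Assume that $A$ is integrable. By (4.1) and the Jacobi identity, $(a,b)\mapsto\langle\mu a,\rho b\rangle$ is a $W_n$-valued 2-cocycle on $B$. It vanishes if either argument has zero anchor. Its pullback to $E$ therefore descends to a closed 2-form $\varpi$ on $O_\xi$. For Frobenius $W$, this is the pullback of the symplectic form of a leaf of $P$. Using (3.1), define
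$$\operatorname{Area}_\xi:\pi_2(S_x)\cong\pi_2(O_\xi)\to W_n,\qquad[\gamma]\mapsto\int_\gamma\varpi .$$

Let $g$ be a family of spheres, and let $H_\xi=a\,dt+b\,d\epsilon$ be as in Lemma 3.2. Then
$$\operatorname{Area}_\xi[g_x]=\int_{I^2}\langle\mu a,\rho b\rangle\,dt\,d\epsilon .$$
This is smooth in $\xi$ and natural in $W$, so it defines a function $f_g\in C^n(X|_U)$. We define $\operatorname{Area}_x[g_x]$ to be the value of $f_g$ in $C^n_x(X)$.

**Proposition 5.1.** *We have $\theta_g=df_g$ and $f_g\in\mathcal Z(U)$.*

*Proof.* We must show that $\mu(\theta_g)=d(f_g)_W$ for every $W$. It suffices to do so after composing with each nonzero functional $\tau$ on $W_n$. Extend $\tau$ by zero to $W$. The quotient $W/\{w:\tau(wW)=0\}$ is Frobenius, so by naturality we may assume that $W$ is Frobenius. Then $P$ is an ordinary Poisson manifold and $B=T^*P$.

Take local coordinates $z^i$ on $P$, put $\pi^{ij}=\{z^i,z^j\}$, and write $H_\xi=(z^i,\eta_i)$. The morphism equations are
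$$dz^j=\pi^{ij}\eta_i,\qquad d\eta_k=-\tfrac12\partial_k\pi^{ij}\,\eta_i\wedge\eta_j .$$
By the first equation, the area integrand equals
$$\Omega=\eta_j\wedge dz^j+\tfrac12\pi^{ij}\eta_i\wedge\eta_j .$$
Let $\delta$ denote a derivative with respect to $\xi$. Then
$$\delta\Omega=\delta\eta_j\wedge\big(dz^j-\pi^{ij}\eta_i\big)+\delta z^k\big(d\eta_k+\tfrac12\partial_k\pi^{ij}\eta_i\wedge\eta_j\big)-d\big(\eta_k\,\delta z^k\big).$$
The first two terms vanish, and the last is independent of coordinates.

The form $\eta$ restricts to zero on three sides of the square. On the side $\epsilon=1$ we have $z=\xi$ and $\eta=\theta_g(\xi)\,dt$. Stokes' theorem gives $\delta f_g=\langle\theta_g,\delta\xi\rangle$, which is the first claim.

Now let $W$ be arbitrary. Since $\rho(\theta_g)=0$, the function $f_g$ is a Casimir. Since $\operatorname{pr}\theta_g=0$, it is decomposable. Finally, $H_\xi^*q$ is a closed 1-form on the square because $q$ is a cocycle. By Stokes' theorem $q(\theta_g)=0$, which says that $Qf_g=0$. ∎

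*Proof of Theorem A(a) and the first half of (b).* By Proposition 4.1 and Theorem B, $X$ is integrable if and only if $A$ is integrable and all $\theta_g$ vanish. Contracting $df_g$ with the Euler vector field gives $nf_g$. So $\theta_g=0$ if and only if $f_g=0$.

Every sphere belongs to a family by Lemma 3.2, so this condition says that all $\operatorname{Area}_x$ vanish. Each $f_g$ is a smooth section of a vector bundle over $U$, so it vanishes if it vanishes on a dense set. The first half of (b) is contained in Proposition 5.1. ∎

The second half of (b) is Example 7.1.

Let $\mathcal A_{\le m}$ denote the truncation of $\mathcal A$ obtained by discarding the coordinates of degree above $m$.

**Corollary 5.2.** *$X$ is integrable if and only if $(T^*[n]X)_{\le n-1}$ is integrable.*

*Proof.* We have $\mathcal A_{\le m}(W)=\mathcal A(W/W_{>m})$. So the periods of $\mathcal A_{\le m}$ vanish exactly when the coefficients of degree at most $m$ of each $df_g$ vanish. For $m=n-1$, these coefficients are the derivatives $\partial f_g/\partial z^a$ with $|z^a|>0$. By Euler's identity they vanish exactly when $f_g$ does. ∎

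## 6. Source-connected integrations

Let $X$ be integrable, with ssc integration $(\mathcal G,\omega,\Theta)$. A *central bisection* over $U\subset M$ is a morphism $\ell:X|_U\to\mathcal G$ with
$$\mathsf s\ell=\mathsf t\ell=\mathrm{id},\qquad\ell^*\omega=0,\qquad\ell^*\Theta=0 .$$
Since $\omega$ and $\Theta$ are multiplicative, central bisections form a sheaf of groups $\mathcal C$.

**Lemma 6.1.**

1. *Let $\ell\in\mathcal C(U)$, and let $k(r)$ be a path in a source fibre of $\mathcal G(W)$ with targets over $U$. Then $k(r)^{-1}\,\ell(\mathsf tk(r))\,k(r)$ is constant.*
2. *The map $f\mapsto\exp(df)$ is an isomorphism from $\mathcal Z$ onto the subsheaf of $\mathcal C$ consisting of bisections whose body is the unit section. This subsheaf is central in $\mathcal C$.*

*Proof.* (1) The image of $\ell$ is isotropic, and it is Lagrangian by the dimension count in §4. The function $\mathsf t^*F-\mathsf s^*F$ vanishes on it, so its Hamiltonian vector field is tangent to it. By (4.2), and because inversion reverses $\omega$, this field generates conjugation by the flow of $\sigma_F$.

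The $\sigma_F$ generate $B$. Hence, if $k(0)=1_\xi$, the curves $k(r)\ell(\xi)k(r)^{-1}$ and $\ell(\mathsf tk(r))$ agree to first order at $r=0$. Applying this to $k(r)k(r_0)^{-1}$ shows that the curve in the statement has zero derivative at every $r_0$.

(2) By Lemmas 3.1 and 2.1, a morphism $\ell$ with $\mathsf s\ell=\mathsf t\ell=\mathrm{id}$ and unit body is $\exp\theta$ for a unique 1-form $\theta$ of degree $n$ with $\rho\theta=0$ and $\operatorname{pr}\theta=0$. Put $\ell_r=\exp(r\theta)$. By Cartan's formula, (F5) and (4.3),
$$\tfrac{d}{dr}\,\ell_r^*\omega=d\theta,\qquad\tfrac d{dr}\,\ell_r^*\Theta=-q(\theta).$$
Closed forms of positive degree are exact. So $\ell$ is central exactly when $\theta=df$ with $f\in\mathcal Z$.

The map $f\mapsto\exp(df)$ is a homomorphism because $[df,df']=0$. Centrality follows from (1) with $k(r)=\exp(r\,df)(\xi)$. ∎

Let $G'$ be a source-connected integration of $A$. The morphism $G\to G'$ is a surjective local diffeomorphism, so its kernel $\Lambda$ is étale over $M$. A *lift* of $\Lambda$ is a sheaf homomorphism $\Lambda\to\mathcal C$, $\lambda\mapsto\hat\lambda$, such that the body of $\hat\lambda$ is $\lambda$.

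**Proposition 6.2.** *Isomorphism classes of integrations of $X$ with body $G'$ correspond bijectively to lifts of $\Lambda$.*

*Proof.* Let $(\mathcal G',\omega',\Theta')$ be such an integration. Lie's second theorem gives a surjective local isomorphism $\Phi:\mathcal G\to\mathcal G'$. By uniqueness, $\Phi^*\omega'=\omega$ and $\Phi^*\Theta'=\Theta$.

For each local section $\lambda$ of $\Lambda$ there is a unique morphism $\hat\lambda$ with body $\lambda$ such that $\Phi\hat\lambda$ is the unit section. It is a central bisection, and $\lambda\mapsto\hat\lambda$ is a lift. The kernel of $\Phi$ on $W$-points consists of the elements $\hat\lambda(\xi)$. So the lift determines $\mathcal G'$ up to isomorphism.

Conversely, suppose a lift is given. The elements $\hat\lambda(\xi)$ form a bundle of subgroups $\hat\Lambda_W\subset\mathcal G(W)$. We check that it is normal. Let $k(r)$ be a path in a source fibre starting at $1_\xi$. Then
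$$\lambda(r)=\operatorname{pr}k(r)\cdot\lambda\cdot\operatorname{pr}k(r)^{-1}$$
is a continuous path in the étale space $\Lambda$, so locally it lies on a single section. By Lemma 6.1(1), $k(r)^{-1}\,\widehat{\lambda(r)}(\mathsf tk(r))\,k(r)$ is constant. Hence $k(1)\hat\lambda(\xi)k(1)^{-1}\in\hat\Lambda_W$.

Let $D\subset G$ be an open set on which $G\to G'$ is injective. Then $\mathcal G|_D(W)$ maps bijectively onto the part of $\mathcal G(W)/\hat\Lambda_W$ over the image of $D$. Two such charts differ locally by right multiplication by some $\hat\lambda$. This is an isomorphism of N-manifolds, and it preserves $\omega$ and $\Theta$ by multiplicativity. So the quotients are the points of an N-manifold with body $G'$. The groupoid structure, $\omega$ and $\Theta$ descend to it, and the resulting integration induces the given lift. ∎

*Proof of Theorem A(d).* If $X$ is not integrable, the set is empty. Otherwise, Lemma 6.1(2) shows that any two lifts differ by a unique sheaf homomorphism $\Lambda\to\mathcal Z$. It also shows that multiplying a lift by such a homomorphism gives another lift. Now apply Proposition 6.2. ∎

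## 7. Examples and proof of Corollary C

Fix an area form $\nu$ on $S^2$ of total area one. Use local coordinates $u^1,u^2$ with $\nu=du^1\wedge du^2$, and momenta of degree $n$ with $\{p_i,u^j\}=\delta_i^j$.

**Example 7.1 (every section of $\mathcal Z$ is an area).** Let $A$ be integrable and let $f\in\mathcal Z(M)$. Give $X\times T^*[n]S^2$ the product bracket, modified by
$$\{p_1,p_2\}=f .$$
This is globally defined, since it adds the magnetic term $f\nu$ to the symplectic form of the second factor. The Jacobi identity holds because $f$ is a Casimir. The field $Q$ of the first factor is a derivation of the new bracket because $Qf=0$. The underlying Lie algebroid is $A\times TS^2$ because $f$ is decomposable. Its source fibres are $S_x\times S^2$.

Fix $\xi\in X(W)$ and put $w=f_W(\xi)$. Consider the sphere $\{\xi\}\times\{p=0\}$ and the functions
$$F_1=p_1+wu^2,\qquad F_2=p_2-wu^1 .$$
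Along the sphere, $\rho(\sigma_{F_i})=\partial/\partial u^i$. So it is a lift, in the sense of (3.1), of the factor $S^2$. On it,
$$\varpi(\partial_1,\partial_2)=\{F_2,F_1\}_W=-w+w+w=w .$$
Hence its area is $f$. This completes the proof of Theorem A.

**Example 7.2 (a nonlinear obstruction).** Let $n\ge2$. In Example 7.1 take $X=\mathbb R^n[1]$, with zero bracket and zero $Q$, and take $f=\zeta^1\cdots\zeta^n$. The resulting Poisson Lie $n$-algebroid has underlying Lie algebroid $TS^2$. It is not integrable, by Theorem A(a).

The nonzero coefficients of $df$ have degree $n-1$. So the truncations of the cotangent algebroid in degrees at most $n-2$ are integrable, and Corollary 5.2 is sharp. For $n\ge3$, both $f$ and its first derivatives vanish to second order along the body. The VB-algebroid obtained by linearising along the body is then the same as for $f=0$, and so it is integrable too.

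**Example 7.3 (a non-integrable exact LA-Courant algebroid).** Let $Q_0$ be the de Rham vector field on $T[1]\mathbb R^2$. On this N-manifold put
$$h=y^1\,dy^2,\qquad f=Q_0h=dy^1dy^2 .$$
Let
$$X=T[1]\mathbb R^2\times T^*[2]T[1]S^2 .$$
The second factor has coordinates $u^i,\psi^i,\chi_i,p_i$ of degrees $0,1,1,2$. Declare the functions on the first factor to be Casimirs, and set
$$\{p_i,u^j\}=\{\chi_i,\psi^j\}=\delta_i^j,\qquad\{p_1,p_2\}=f,$$
with all other brackets of coordinates zero, apart from those forced by graded skew-symmetry. As in Example 7.1, this is a global Poisson bracket preserved by $Q_0$.

The function $\Xi=\psi^ip_i-h\,\psi^1\psi^2$ is globally defined, and
$$\{\Xi,\Xi\}=2f\,\psi^1\psi^2,\qquad Q_0\Xi=-f\,\psi^1\psi^2 .$$
Put $Q=Q_0+\{\Xi,\cdot\}$. Then $Q^2=\{Q_0\Xi+\tfrac12\{\Xi,\Xi\},\cdot\}=0$, so $X$ is a Poisson Lie 2-algebroid.

Here $A=\mathbb R^2\times TS^2$, which is integrated by the Hausdorff, proper, ssc groupoid $\mathbb R^2\times S^2\times S^2$. The computation of Example 7.1, carried out at $\psi=\chi=0$, shows that $S^2$ has area $f\ne0$. So $X$ is not integrable. Exactness is checked below.

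*Proof of Corollary C.* (i) The 1-truncation of $T^*[2]X$ is the VB-algebroid $\mathbb A\to V$ with its degrees shifted [LB, proof of Proposition 5.2.1]. Lie groupoids in N-manifolds of degree one are VB-groupoids. By [BCH], a VB-algebroid integrates to a VB-groupoid exactly when its total algebroid is integrable. Now apply Corollary 5.2.

(ii) A section of $\mathcal Z$ has the form $f=\frac12f_{ab}\zeta^a\zeta^b\in\Gamma(\wedge^2V^*)$. The equations $\{f,\zeta\}=0$, for $\zeta$ of degree one, say that $f_x\in\wedge^2\ker\beta_x$. Modulo $\wedge^3V^*$, the equation $Qf=0$ reads $f_{ab}\,\kappa(\zeta^a)\otimes\zeta^b=0$. This says that $f_x\in\wedge^2\ker\kappa_x$. Hence $f_x\in\wedge^2R_x$.

If $\dim R_x\le1$ on a dense set, it follows that $\mathcal Z=0$. Theorem A then gives both conclusions.

(iii) Let $\jmath:T^*M\to V^*$ be the map $d\varphi\mapsto Q\varphi$. The Courant anchor $\mathbb A\to TA$ has side component $\jmath^*$ and core component $\kappa$, up to signs. A Courant algebroid is exact when its anchor is onto and its rank is twice the dimension of its base. Since $\kappa\jmath=0$, this means here that
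$$0\to T^*M\xrightarrow{\ \jmath\ }V^*\xrightarrow{\ \kappa\ }A\to0$$
is exact.

Applying $Q$ to the identity $\{\varphi,\zeta\}=0$ gives
$$\beta(\jmath\,d\varphi,\zeta)=\rho(\kappa\zeta)\varphi .$$
In the exact case $\kappa$ is onto with kernel $T^*M$. Hence $R_x$ is the annihilator of $\rho(A_x)$, which is the conormal space to the orbit.

In Example 7.3, $\jmath$ is an isomorphism onto the span of $dy^1,dy^2,\psi^1,\psi^2$, and $\kappa(\chi_i)=p_i$. So that LA-Courant algebroid is exact. Its orbits have codimension two, and it is not integrable. ∎
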